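\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Nodal domains, rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short proofs of the two theorems of Lin, Lippner, Mangoubi and Yau on
Schr\"odinger operators on graphs, in a stronger form. For $n\geq 2$, an
eigenfunction of the $n$th eigenvalue has at most $d(n-1)$ strong nodal domains
if the degrees are bounded by $d\geq 2$, and at most $2(n-1)+4g$ if the graph is
three-connected of genus $g$. In the latter case the eigenvalue has multiplicity
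at most $4n+12g-5$, with no assumption on volume growth.
\end{abstract}

\section{Introduction}

Consider a finite, simple, connected graph $G$ with vertex set $V$. A
\textit{Schr\"odinger operator} on $G$ is a real symmetric matrix
$\Delta=(m_{xy})_{x,y\in V}$ whose off-diagonal entries are negative on edges
and zero elsewhere. Nothing is assumed about the diagonal. We list its
eigenvalues as $\la_1<\la_2\leq\dots\leq\la_{|V|}$ and fix a corresponding
orthonormal basis of eigenfunctions $u^{(1)},\dots,u^{(|V|)}$. The first
eigenvalue is simple and its eigenfunction has constant sign, so we take
$n\geq 2$ throughout.

The zeros of a function $u\in\R^V$ are its \textit{nodes}. Its \textit{strong
nodal domains}, or just domains, are the components of the two subgraphs induced
by $\{u>0\}$ and by $\{u<0\}$. Davies, Gladwell, Leydold and
Stadler~\cite{Davies} bounded the number $t$ of domains of an eigenfunction for
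$\la_n$ by $n+r-1$, where $r$ is the multiplicity of $\la_n$. Lin, Lippner,
Mangoubi and Yau~\cite{LLMY} gave bounds that do not involve $r$: they are
$d(n-1)$ for maximum degree $d$, and $6(n-1)+14(2g-2)$ for 3-connected graphs of
genus $g$. We prove the following version.

\begin{theorem}\label{nodalthm}
Suppose that $\Delta u(x)=\la_n u(x)$ wherever $u(x)\neq 0$, as is the case for
any eigenfunction of $\la_n$, and that $u$ has $t$ strong nodal domains. If all
degrees are at most $d$, where $d\geq 2$, then $t\leq d(n-1)$. If $G$ is
3-connected of genus $g$, then $t\leq 2(n-1)+4g$.
\end{theorem}

\begin{remark}
The theorem contains the bounds of~\cite{LLMY} in all cases where they are
valid.
\begin{itemize}
\item The condition $d\geq2$ excludes only a single edge, where $t=n=2$ and the
degree bound fails.

\item We have $2(n-1)+4g\leq 6(n-1)+14(2g-2)$ whenever $g\geq1$ or $n\geq 8$.
For $g=0$ and $n\leq 7$ the bound printed in~\cite{LLMY} is false. It is
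negative for $n\leq5$, and the next example with $j=2,3$ violates it for
$n=6,7$.

\item Take the double pyramid over a cycle of length $2j\geq4$, and join a new
vertex in each of its $4j$ faces to the three corners. This is a 3-connected
planar graph. Put $-1$ on the edges, $0$ on the diagonal at the new vertices,
and a large constant at the old ones. Then
$\Delta=\left(\begin{smallmatrix}N&-J\\-J^T&0\end{smallmatrix}\right)$, with $N$
positive definite and $J$ the vertex-face incidence matrix of the double
pyramid. Its $2j+2$ vertices fall into three color classes whose rows in $J$
have the same sum, so $\rank J\leq 2j$. As $\Delta$ is congruent to
$N\oplus(-J^TN^{-1}J)$, we get $\la_n=0$ for $2j<n\leq4j$. The checkerboard
signs on the new vertices form a null vector with $4j$ domains. In particular
the planar bound $2(n-1)$ is attained at $n=2j+1$.
\end{itemize}
\end{remark}

On smooth surfaces Cheng~\cite{Cheng} bounded multiplicities by showing that a
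large eigenspace contains a function with many nodal domains. Besson~\cite{Besson}
and Nadirashvili~\cite{Nad} made his bound linear. For $\la_2$ on graphs there
are combinatorial arguments of this type, due to van der Holst~\cite{Holst} in
the plane, and to Lanuel, Lazarus and Pendavingh~\cite{LLP} for the Colin de
Verdi\`ere parameter on any surface. For general $n$, the second theorem
of~\cite{LLMY} states that $r\leq 2[6(n-1)+15(2g-2)]^2$ for 3-connected graphs
satisfying a volume-growth condition. That condition is not needed.

\begin{theorem}\label{multthm}
For a 3-connected graph of genus $g$, the multiplicity of $\la_n$ is at most
$4n+12g-5$.
\end{theorem}

\begin{remark}
With $q=n+5g-6$ the bound of~\cite{LLMY} reads $72q^2$, while ours is at most
$4q+19$. So ours is smaller unless $q=0$, and in that case the printed bound is
$0$ and cannot hold. For $n=2$ and $g=0$ we recover the sharp value $3$.
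\end{remark}

The proof of Theorem~\ref{nodalthm} applies $\Delta-\la_n$ to restrictions of
$u$ to its domains. This gives a matrix of rank at most $n-1$, and it remains to
count its columns. The islands and auxiliary subspaces of~\cite{LLMY} are not
needed. One topological lemma gives both the column count and
Theorem~\ref{multthm}. For the nodal bounds of~\cite{LLMY} in positive genus
even that lemma can be skipped, see Remark~\ref{shortcut}.

Several ingredients are borrowed. The test functions and the min-max step are
Courant's, in the discrete form of~\cite{Duval,Davies}; see~\cite{JLin} for a
recent treatment through inertia. Contracting domains and then combining
3-connectivity with Euler's formula is taken from~\cite{LLMY}. Making a function
vanish along a face, and joining its zeros to a new vertex in that face, goes
back to~\cite{Holst}.

\section{Rank and genus}

Graphs in this section are simple but may be disconnected. Surfaces are
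orientable. We use the standard facts~\cite{MT} that deletions and contractions
do not increase the genus, and that by Euler's formula a bipartite graph with
$v\geq3$ vertices and genus at most $g$ has at most $2v+4g-4$ edges. If its
sides are $P$ and $Q\neq\emptyset$, and all degrees in $Q$ are at least $3$,
this gives
\begin{equation}\label{euler}
|Q|\leq 2|P|+4g-4 .
\end{equation}

\begin{defin}
For $X\subset V$, let $\partial X$ be the set of vertices outside $X$ with a
neighbor in $X$. Let $G_X$ be the graph on $X\cup\partial X$ formed by the edges
with at least one end in $X$. Adding to it a new vertex, the \textit{apex},
adjacent to all of $\partial X$ gives the graph $G_X^*$.
\end{defin}

\begin{lemma}\label{peel}
Let $G$ have genus at most $g$, and let $E$ be a non-zero subspace of $\R^V$.
There is a set $X\subset V$ with the following properties.
\begin{enumerate}
\item[(a)] The members of $E$ supported in $X$ are the multiples of a single
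function $y\neq0$.
\item[(b)] Each vertex of $\partial X$ has a neighbor at which $y$ is non-zero.
\item[(c)] The graphs $G_X^*$ and $G'=G-(X\cup\partial X)$ have genus at most
$g_1$ and $g_2$ respectively, where $g_1+g_2=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $G$ on the closed surface $\Sigma$ of genus $g$. Call $X$ \textit{exposed}
if some face $F$ of $G_X$, that is, some component of $\Sigma\setminus G_X$, has
all of $V\setminus X$ in its closure $\overline F$. The set $V$ is exposed, so
we can choose $X$ minimal among the exposed sets that support a non-zero member
of $E$. Let $F$ be its face and put $X_0=X\cap\overline F$.

A vertex of $\partial X$ lies in $\overline F$ and is not isolated in $G_X$, so
it is an end of an edge of $G_X$ bordering $F$. The other end lies in $X_0$.
Thus each vertex of $\partial X$ has a neighbor in $X_0$. Since $\overline F$
contains some vertex of $G_X$, it also follows that $X_0\neq\emptyset$.

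For $x\in X_0$ the set $X\setminus\{x\}$ is again exposed, because $F$ is
contained in a face of the subgraph $G_{X\setminus\{x\}}$. By minimality, a
non-zero member of $E$ supported in $X$ vanishes nowhere on $X_0$. Hence
evaluation at a point of $X_0$ is injective on the members of $E$ supported in
$X$. This gives (a), and (b) follows from the previous paragraph.

The open surface $F$ is a sphere with some holes and, say, $g_2$ handles. The
graph $G'$ avoids $G_X$ and has its vertices in $\overline F$, so it is drawn
inside $F$ and has genus at most $g_2$. Now cut off the handles of $F$ and close
the cuts with discs. This leaves $G_X$ drawn on a surface of genus $g_1=g-g_2$,
with $\partial X$ still on the boundary of one face. Placing the apex in that
face proves (c).
\end{proof}

The \textit{graph of a matrix} is the bipartite graph that joins a row to a
column when their common entry is non-zero.

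\begin{lemma}\label{columns}
Let $B$ be a real matrix with $s$ columns and rank $\rho$.
\begin{enumerate}
\item If no column is zero and each row has at most $d$ non-zero entries, then
$s\leq d\rho$.
\item If each column has at least three non-zero entries and the graph of $B$
has genus at most $g$, then $s\leq 2\rho+4g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, take $\rho$ rows that span all the rows. Every column is
non-zero in one of them, and together they have at most $d\rho$ non-zero
entries.

For the second part we use induction on the number of rows. If the rows are
independent, \eqref{euler} gives the bound. Otherwise apply Lemma~\ref{peel} to
the graph of $B$ and the space $E=\{y: y^TB=0\}$, extending each $y$ by zero to
the columns. Let $R$ be the set of rows in $X$. By (a) it is non-empty and has
rank $|R|-1$.

By (b), each vertex of $\partial X$ is a column adjacent to a row where
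$y\neq0$. Since $y^TB=0$, it is adjacent to at least two such rows, and in
$G_X^*$ also to the apex. The columns in $X$ keep all their edges in $G_X^*$. So
the set $C$ of columns in $X\cup\partial X$ has all degrees at least $3$ in
$G_X^*$, and \eqref{euler} yields
\[ |C|\leq 2(|R|+1)+4g_1-4=2(|R|-1)+4g_1 , \]
which is also true if $C$ is empty.

Deleting $R$ and $C$ leaves a matrix $B'$ with graph $G'$. The columns outside
$C$ vanish on $R$. Hence they still have three non-zero entries in $B'$, and $B$
is block triangular, so $\rho\geq |R|-1+\rank B'$. By induction
$s-|C|\leq 2\rank B'+4g_2$. Adding the bound on $|C|$ gives $s\leq2\rho+4g$.
\end{proof}

\section{Proof of Theorem~\ref{nodalthm}}

We may assume $t\geq2$. Put $A=\Delta-\la_nI$. For a domain $D$, let $w_D$ equal
$u$ on $D$ and zero elsewhere. If $D'\neq D$, then
\[ (w_D,Aw_{D'})=\sum_{x\in D,\;z\in D'}m_{xz}u(x)u(z). \]
This is positive if an edge joins the two domains, since their signs then
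differ, and it is zero otherwise. Call $D$ \textit{isolated} if no edge joins it
to another domain. As $(w_D,Au)=0$, we have
\begin{equation}\label{diag}
(w_D,Aw_D)=-\sum_{D'\neq D}(w_D,Aw_{D'})\leq 0,
\end{equation}
with equality exactly when $D$ is isolated.

Let $\cS$ be the set of isolated domains, and $\cP$ the set of positive domains
that are not isolated. Replacing $u$ by $-u$ if necessary, we have
\begin{equation}\label{split}
t\leq 2|\cP|+|\cS| .
\end{equation}
Let $B$ be the matrix with columns $Aw_D$, $D\in\cS$, and let $\rho$ be its
rank.

\begin{claim}\label{rankclaim}
$|\cP|+\rho\leq n-1$.
\end{claim}

\begin{proof}
Let $U$ be the span of the $w_D$ with $D\in\cP\cup\cS$. No two of these domains
are adjacent, so \eqref{diag} gives $(f,Af)\leq0$ for all $f\in U$. If $f$ is
also orthogonal to $u^{(1)},\dots,u^{(n-1)}$, then
\[ 0\geq (f,Af)=\sum_{i\geq n}(\la_i-\la_n)(f,u^{(i)})^2 , \]
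which forces $Af=0$. Therefore $\dim A(U)\leq n-1$.

For $D\in\cP$ and $D'\in\cP\cup\cS$, the product $(w_D,Aw_{D'})$ is non-zero
only for $D'=D$, where it is negative. So the vectors $Aw_D$, $D\in\cP$, are
independent modulo the columns of $B$, and $\dim A(U)=|\cP|+\rho$.
\end{proof}

If $D$ is isolated, then $\partial D$ consists of nodes, so $Aw_D=Au=0$ on $D$.
At a vertex $v\notin D$ we have $Aw_D(v)=\sum_{x\in D}m_{vx}u(x)$, where all
non-zero terms have the same sign. Thus the column of $D$ is non-zero exactly on
$\partial D$. Discard the zero rows of $B$. Its graph is then obtained from $G$
by contracting each isolated domain and deleting vertices and edges.

Since $G$ is connected and $t\geq2$, no column is zero. If the degrees of $G$
are at most $d$, each row has at most $d$ non-zero entries. By \eqref{split},
Lemma~\ref{columns} and Claim~\ref{rankclaim},
\[ t\leq 2|\cP|+d\rho\leq d(n-1). \]
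If $G$ is 3-connected, then $|\partial D|\geq3$ for each $D\in\cS$, because
$\partial D$ separates $D$ from the other domains. In the same way we get
\[ t\leq 2|\cP|+2\rho+4g\leq 2(n-1)+4g . \]
This proves the theorem.

\begin{remark}\label{shortcut}
The following count replaces Lemma~\ref{peel} and the second part of
Lemma~\ref{columns} if one is content with the coefficient $6$ of~\cite{LLMY}.
Choose a maximal independent set of rows of $B$ and remove it, three times in
succession. This selects at most $3\rho$ rows. Each column has three non-zero
entries among them: either all its non-zero entries are there, or it is non-zero
in an unselected row, which lies in the span of each of the three sets. So
\eqref{euler} gives $|\cS|\leq6\rho+4g-4$ unless $\cS$ is empty. In either case
\eqref{split} and Claim~\ref{rankclaim} give $t\leq 6(n-1)+2(2g-2)$.
\end{remark}

\section{Proof of Theorem~\ref{multthm}}

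We show that a large kernel produces a function with many domains. It need not
be an eigenfunction, which is why Theorem~\ref{nodalthm} was stated with a
weaker hypothesis.

\begin{claim}\label{many}
Let $A$ be a Schr\"odinger operator on a possibly disconnected graph $G$ of
genus at most $g$, and let $r=\dim\ker A>0$. There is a function $u$ such that
$Au(x)=0$ wherever $u(x)\neq0$, and whose number $t$ of strong nodal domains
satisfies $r\leq 2t+4g-1$.
\end{claim}

\begin{proof}
We use induction on $|V|$. Apply Lemma~\ref{peel} with $E=\ker A$, and let
$t_1\geq1$ be the number of domains of $y$. A vertex of $\partial X$ is a node
of $y$ with a neighbor where $y\neq0$. Since $Ay=0$, it has both a positive and
a negative neighbor. Contract each domain of $y$ in $G_X^*$. Every vertex of
$\partial X$ is then adjacent to two contracted domains and to the apex, so
\eqref{euler} gives
\[ |\partial X|\leq 2(t_1+1)+4g_1-4=2t_1+4g_1-2 , \]
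which is also true if $\partial X$ is empty.

Let $A'$ be the principal submatrix of $A$ on the vertices of $G'$, and put
$r'=\dim\ker A'$. The columns of $A$ indexed by $X$ have rank $|X|-1$ by (a),
and they vanish on the vertices of $G'$. Hence $\rank A\geq|X|-1+\rank A'$, that
is,
\[ r\leq|\partial X|+1+r' . \]

By induction there is a function $u'$ on $G'$, with $A'u'=0$ on its support,
whose number $t'$ of domains satisfies $r'\leq 2t'+4g_2$. (Take $u'=0$ if
$r'=0$.) Extend it by zero and put $u=y+u'$. No edge joins $X$ to $G'$, so
$Au=0$ on the support of $u$, and $u$ has $t=t_1+t'$ domains. The three
inequalities add up to $r\leq 2t+4g-1$.
\end{proof}

Finally, let $G$ be 3-connected of genus $g$, and apply Claim~\ref{many} to
$A=\Delta-\la_nI$. The resulting function satisfies the hypothesis of
Theorem~\ref{nodalthm}, so $t\leq2(n-1)+4g$. The multiplicity of $\la_n$ is
therefore at most $2t+4g-1\leq 4n+12g-5$.

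\end{document}
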